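\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\od}{\overline{d}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\begin{document}

\title{Lieb's permanental dominance conjecture for Laplacians of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it {\bf Abstract:} Let $A$ be a positive semidefinite matrix of order $n$ and let $\chi$ be a character of a subgroup of $\SSS_n$. Lieb conjectured in 1966 that the normalized generalized matrix function of $A$ given by $\chi$ is at most the permanent of $A$. We prove this for every $n$, every subgroup and every character when $A$ is the Laplacian of a graph or, more generally, a diagonally dominant Hermitian matrix. Marcus's permanent of permanents conjecture follows for these matrices. For their immanants we obtain a bound sharper than the permanent.}

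\section{Introduction}
\label{sec:intro}

Lieb \cite{lieb} conjectured that the permanent is the largest normalized generalized matrix function of a positive semidefinite matrix. This conjecture lies behind much of the work on inequalities for Laplacian immanants. We prove it, for all groups and all characters, on a class $\sD_n$ of matrices that contains the Laplacian of every graph on $n$ vertices.

\begin{theorem}
\label{thm:main}
Let $H$ be a subgroup of $\SSS_n$ and let $\chi$ be a character of $H$. Then, for all $A=(a_{ij})\in\sD_n$,
$$\od_\chi(A):=\frac{1}{\chi(1)}\sum_{\sigma\in H}\chi(\sigma)\prod_{i=1}^n a_{i,\sigma(i)}\ \le\ \per A.$$
\end{theorem}

Here $\SSS_n$ and $\AAA_n$ are the symmetric and alternating groups on $[n]=\{1,\ldots,n\}$. The class $\sD_n$ consists of the Hermitian matrices $A$ whose comparison matrix, with diagonal entries $a_{ii}$ and off-diagonal entries $-|a_{ij}|$, is positive semidefinite. It contains every Hermitian matrix with $a_{ii}\ge\sum_{j\ne i}|a_{ij}|$ for all $i$. Thus it contains the ordinary, signed and Hermitian Laplacians of graphs with positive edge weights. It also contains all symmetric $M$-matrices.

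For $\lambda\vdash n$, let $\chi_\lambda$ be the corresponding irreducible character of $\SSS_n$, let $f^\lambda$ be its degree and let $\od_\lambda=\od_{\chi_\lambda}$ be the normalized immanant. Pate \cite{pate} proved Lieb's conjecture for immanants with $n\le13$. A recent preprint \cite{sra} gives a long computer-assisted proof for all immanants.

\begin{theorem}[Sra]
\label{thm:sra}
If $A$ is positive semidefinite of order $n$ and $\lambda\vdash n$, then $\od_\lambda(A)\le\per A$.
\end{theorem}

Sra announces a companion paper on other subgroups. The best result known to us that covers all subgroups and all positive semidefinite matrices is that of Zeng \cite{zeng} for $n=4$. Subgroups bring difficulties of their own. The trivial character of a wreath product gives Marcus's permanent of permanents conjecture. Lieb \cite{lieb} proved it for two blocks, and Prabha and Pattekar \cite{prabha} describe the recent work on a few more blocks. The diagonal subgroup of $\SSS_m\times\SSS_m$ gives Chollet's conjecture, for which see the recent proof by Zhang \cite{zhang}.

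For trees, Chan and Lam \cite{chanlam} compared Laplacian immanants by means of vertex orientations. Nagar and Sivasubramanian \cite{ns} used orientations to prove that the coefficients of the $q$-Laplacian immanantal polynomials are monotone along the generalized tree shift poset. The Laplacian of a bipartite graph is diagonally similar to a nonnegative matrix, so Theorem \ref{thm:main} is immediate for it. Odd cycles produce cancellation in the permanent, and this cancellation is what has to be controlled.

We do not settle Lieb's conjecture for matrices outside $\sD_n$. Within $\sD_n$ we do not need Theorem \ref{thm:sra}, because we prove a stronger inequality. We write $A[S]$ for the principal submatrix of $A$ on $S$.

\begin{theorem}
\label{thm:young}
Let $A\in\sD_n$ and $\lambda=(\lambda_1,\ldots,\lambda_r)\vdash n$. Let $(S_1,\ldots,S_r)$ be a uniformly random partition of $[n]$ with $|S_i|=\lambda_i$. Then
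$$\od_\lambda(A)\le\EE\prod_{i=1}^r\per A[S_i]\le\per A.$$
\end{theorem}

The plan of the proof is as follows. Section \ref{sec:orient} sets up vertex orientations for matrices in $\sD_n$, and Section \ref{sec:lower} bounds the permanent from below by a matching polynomial. In Section \ref{sec:sym} we write an immanant as an alternating sum and show, by re-rooting trees, that its terms decrease. This proves Theorem \ref{thm:young} and leaves enough room to treat $\AAA_n$. Section \ref{sec:prim} bounds sums over block systems and over the other primitive groups. It quotes a theorem on base sizes that depends on the classification of finite simple groups. Section \ref{sec:proof} reduces an arbitrary group to these cases, and Section \ref{sec:cor} gives consequences.

\section{The class $\sD_n$ and vertex orientations}
\label{sec:orient}

The class is closed under principal submatrices, direct sums, relabelling and positive diagonal congruence. A zero diagonal entry forces a zero row. So {\it we assume until Section \ref{sec:cor} that $a_{ii}=1$ for all $i$.}

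Let $X=(x_{ij})$ have zero diagonal and $x_{ij}=|a_{ij}|$ for $i\ne j$. Then $A\in\sD_n$ exactly when the spectral radius $\rho$ of $X$ is at most $1$. By the Perron--Frobenius theorem there is a positive vector $u$ with $Xu\le u$.

A {\it letter} is either an edge $\{i,j\}$ with $x_{ij}>0$ or a loop $\{i\}$. Give the edge $\{i,j\}$ the weight $u_iu_jx_{ij}$. Give the loops nonnegative weights so that the weights $w_e$ satisfy $\sum_{e\ni i}w_e=u_i^2$. Let $z_e$ be orthonormal vectors indexed by the letters. For suitable $\omega_{i,e}$ of modulus one, $A$ is the Gram matrix of the vectors
\begin{equation}
\label{eq:gram}
v_i=u_i^{-1}\sum_{e\ni i}\omega_{i,e}\sqrt{w_e}\,z_e .
\end{equation}

In a {\it random vertex orientation}, each vertex $i$ independently chooses a letter $e\ni i$ with probability $w_e/u_i^2$. Thus $i$ points to $j\ne i$ with probability $P_{ij}=x_{ij}u_j/u_i$. The edge $\{i,j\}$ is {\it bidirected} with probability $P_{ij}P_{ji}=x_{ij}^2$. Conversely, the inequality $2\sqrt{P_{ij}P_{ji}}\,\xi_i\xi_j\le P_{ij}\xi_i^2+P_{ji}\xi_j^2$ shows that
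\begin{equation}
\label{eq:converse}
\mbox{if $x_{ij}^2\le P_{ij}P_{ji}$ for all $i,j$ and some row-substochastic $P$, then $\rho\le1$.}
\end{equation}

Put $a_\sigma=\prod_i a_{i,\sigma(i)}$ and call $|a_\sigma|$ the {\it weight} of $\sigma$. Let $\gamma_l$ be the total weight of the $l$-cycles in $\SSS_n$. We write
$$Z=\per A,\qquad Z_U=\per A[U],\qquad t_k=\sum_{i<j}x_{ij}^k .$$

\begin{lemma}[Lieb \cite{lieb}]
\label{lem:lieb}
Let $[n]=S\sqcup T$. Let $L_s$ be the sum of $a_\sigma$ over the permutations that map exactly $s$ points of $S$ into $T$. Then $L_s\ge0$ for all $s$. In particular $Z\ge L_0=Z_SZ_T$, and $1\le Z_U\le Z_{U'}$ whenever $U\subseteq U'$.
\end{lemma}

\begin{lemma}[Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu \cite{lv}]
\label{lem:cycles}
Let $l\ge3$ and give the edges of a complete graph nonnegative weights with sum $1$. The sum, over all undirected $l$-cycles, of the product of the edge weights is at most $l^{-l}$. In our notation, $\gamma_l\le2(t_1/l)^l$.
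\end{lemma}

\begin{lemma}
\label{lem:basic}
Let $A\in\sD_n$ with $n\ge2$, and let $l\ge3$.
\begin{enumerate}
\item[(a)] $t_{k+1}\le t_k$, $\ t_1\le\rho n/2$ and $t_2^2\le t_1t_3$.
\item[(b)] $t_k\ge\binom n2\bigl(\frac{\rho}{n-1}\bigr)^k$ for $k\ge2$, and $\rho t_2\le(n-1)t_3$.
\item[(c)] $\gamma_l\le2\rho t_2/l$.
\item[(d)] Over the edges of an $l$-cycle, $\prod x_e\le2^{-l}$ and $\prod x_e\le\prod(1-x_e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $x_{ij}\le1$, the Rayleigh quotient of the all-ones vector and the Cauchy--Schwarz inequality. Since $\tr X=0$, we have $\rho^2\le\frac{n-1}{n}\tr X^2$. This is (b) for $k=2$, and power means give the rest of (b). For (c), use $l\gamma_l\le\tr X^l\le\rho\tr X^2$.

For (d), let $i^-$ and $i^+$ be the neighbours of $i$ on the cycle. Then $\prod x_e^2=\prod_iP_{ii^-}P_{ii^+}$ and $P_{ii^-}+P_{ii^+}\le1$, which gives the first bound. Combining these two facts with $(1-x_{ij})^2\ge(1-P_{ij})(1-P_{ji})$ gives the second.
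\end{proof}

\section{Matchings and a lower bound for the permanent}
\label{sec:lower}

For $0\le s\le1$, let $A_s=I+s(A-I)$ and $Z_U(s)=\per A_s[U]$. The next proof uses the Gaussian formula for the permanent with log-subharmonic factors. Such factors are used in a different way in \cite{zhang}.

\begin{lemma}
\label{lem:delete}
Let $i\in U$ and put $b_j=1-P_{ji}$. Then
$$Z_U(s)-Z_{U-i}(s)\ge\sum_{j\in U-i}x_{ij}^2\,\frac{s^2(1-sb_j)}{1+s^2b_j}\,Z_{U-i-j}(s).$$
\end{lemma}

\begin{proof}
By continuity we may take $s<1$, so that $\pi_j=1-sb_j>0$. The matrix $A_s[U-i]-\mathrm{diag}(\pi_j)$ is $s$ times the Gram matrix of the vectors $v_j$ with the letters $\{i,j\}$ removed. Let $(\xi_j)$ be a centred circular complex Gaussian vector with this covariance. Put $f_j=\pi_j+|\xi_j|^2$ and $f=\prod_{j\in U-i}f_j$.

By Wick's formula, $\EE\prod_{j\in V}f_j=Z_V(s)$ for $V\subseteq U-i$. Likewise, the permanent of $A_s[U-i]$ without row $k$ and column $j\ne k$ is $\EE[f\xi_j\overline{\xi_k}/(f_jf_k)]$. Expanding $Z_U(s)$ along row and column $i$ gives
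$$Z_U(s)-Z_{U-i}(s)=s^2\,\EE\Bigl[f\,\Bigl|\sum_j\frac{a_{ij}\xi_j}{f_j}\Bigr|^2\Bigr]+s^2\sum_jx_{ij}^2\pi_j\,\EE\frac{f}{f_j^2}.$$
We discard the first term. By Cauchy--Schwarz, $\EE[f/f_j^2]\ge Z_{U-i-j}(s)^2/Z_{U-i}(s)$.

Now expand $Z_{U-i}(s)$ according to the cycle through $j$. The weight of a nontrivial cycle is the probability that a random orientation contains it. For the cycles through $j$ that avoid $i$, these events are disjoint and have total probability at most $b_j$. Lemma \ref{lem:lieb} therefore gives $Z_{U-i}(s)\le(1+s^2b_j)Z_{U-i-j}(s)$, and the lemma follows.
\end{proof}

Take $s=1$ and use $P/(2-P)\ge P/2+P^2/4$ and $P_{ij}P_{ji}=x_{ij}^2$. We get
\begin{equation}
\label{eq:delta}
\sum_{i=1}^n(Z-Z_{[n]-i})\ge t_3+t_4/2 .
\end{equation}

\begin{theorem}
\label{thm:lower}
Let $\eta(x)=(9+16x+10x^2)/36$. For $A\in\sD_n$, with $M$ running over all matchings on $[n]$,
\begin{equation}
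\label{eq:lower}
Z\ \ge\ \sum_M\prod_{e\in M}x_e^2\,\eta(x_e)\ \ge\ \exp\Bigl(\frac{t_2}{5}+\frac{9t_3}{20}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
For $b=1-P$, put $g(s,P)=s(1-sb)(35-25s^2b)/36\ge0$. We have $sZ_U'(s)=\sum_{i\in U}(Z_U(s)-Z_{U-i}(s))$. We also have the tangent line bound $1/(1+z)\ge(35-25z)/36$. So Lemma \ref{lem:delete} gives
$$Z_U'(s)\ge\sum_{\{i,j\}\subseteq U}x_{ij}^2\bigl(g(s,P_{ij})+g(s,P_{ji})\bigr)Z_{U-i-j}(s).$$
The sum over matchings in $U$ with edge weights $x_{ij}^2\int_0^s(g(y,P_{ij})+g(y,P_{ji}))\,dy$ satisfies this relation with equality. Both functions equal $1$ at $s=0$. By induction on $|U|$, the matching sum is at most $Z_U(s)$. Moreover,
$$2\int_0^1g(s,P)\,ds=\frac{55+95P+60P^2}{216}\ge\eta(P),\qquad \eta(P_{ij})+\eta(P_{ji})\ge2\eta(x_{ij}).$$
This proves the first inequality.

The middle term of \eqref{eq:lower} is the expectation of $\prod(1+\eta(x_e))$, taken over the bidirected edges of a random orientation. By Jensen's inequality, its logarithm is at least $\sum_ex_e^2\log(1+\eta(x_e))$. On $[0,1]$ we have $e^{1/5+9x/20}\le1.2215+0.5497x+0.1446x^2$. The polynomial $1+\eta(x)$ exceeds the right side by at least $0.0285-0.1053x+0.1331x^2$, which has negative discriminant. This proves the second inequality.
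\end{proof}

\section{The symmetric and alternating groups}
\label{sec:sym}

Let $\lambda$ have first row of length $p<n$ and remaining rows $\beta\vdash m=n-p$. Fix a partition $[n]=S\sqcup T$ with $|S|=p$. Let $e_\beta$ be the central idempotent of $\beta$ in the group algebra of $\SSS_T$, and let $b=\frac1{p!}\sum_{\sigma\in\SSS_S}\sigma$. Permutations act on tensor slots. Put
$$\Phi=\frac{\sqrt{m!}}{f^\beta}\,e_\beta\bigotimes_{k\in T}v_k,\qquad \Psi=\sqrt{p!}\;b\bigotimes_{j\in S}v_j .$$
For $J\subseteq T$ with $|J|=s\le p$, let $\Theta_J$ be obtained from $\Phi\otimes\overline\Psi$ by contracting the slots $J$ of $\Phi$ with $s$ slots of $\overline\Psi$. As $\Psi$ is symmetric, it does not matter which of its slots are used. Put $B_s=\sum_{|J|=s}\|\Theta_J\|^2$, and $B_s=0$ for $s>\min(m,p)$. Note that $B_0=Z_S\,\od_\beta(A[T])$.

The next identity is taken from Sra \cite[Section 2.3]{sra}. We include its proof.

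\begin{lemma}
\label{lem:exchange}
If $S$ is a uniformly random $p$-subset of $[n]$, then $\od_\lambda(A)=\EE\sum_s(-1)^sB_s$.
\end{lemma}

\begin{proof}
Take $T=[m]$ and let $Q=\prod_{k=m+1}^n\bigl(p-\sum_{i<k}(i\ k)\bigr)$. In the irreducible module of shape $\nu$, the projection $e_\beta b$ has rank $f^\beta$ if $\nu/\beta$ is a horizontal strip, and is zero otherwise. By the theorem of Jucys and Murphy, $Q$ acts on its image by $\prod(p-\mathrm{content})$, the product being over the cells of $\nu/\beta$.

This product vanishes if $\nu_1>p$. Otherwise $\nu=\lambda$, and the product is that of the hook lengths in the first row, namely $n!f^\beta/(m!f^\lambda)$. Hence the average of the $\SSS_n$-conjugates of $m!(f^\beta)^{-2}e_\beta bQ$ is $\sum_\sigma\chi_\lambda(\sigma)\sigma/f^\lambda$.

On expanding $Q$, each point of $S$ either starts a cycle, with factor $p$, or is inserted next to an earlier point, with factor $-1$. The terms that move exactly the subset $J$ of $T$ lie in $\SSS_S\tau_J\SSS_S$, where $\tau_J$ swaps $J$ with $s=|J|$ points of $S$. The sum of their coefficients is
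$$p!\,[y^p]\Bigl(\frac{-y}{1+y}\Bigr)^s(1+y)^p=(-1)^sp!.$$
Since $Q$ commutes with $b$, we get $bQ=p!\sum_J(-1)^{|J|}b\tau_Jb$. It remains to note that $\langle\tau_J(\Phi\otimes\Psi),\Phi\otimes\Psi\rangle=\|\Theta_J\|^2$.
\end{proof}

The following lemma is where diagonal dominance enters the proof of Theorem \ref{thm:young}.

\begin{lemma}
\label{lem:monotone}
If $A\in\sD_n$, then $B_0\ge B_1\ge B_2\ge\cdots$.
\end{lemma}

\begin{proof}
Let $s<\min(m,p)$ and $r=m-s$. Call an edge between $S$ and $T$ a {\it cut edge}. For $j\in S$ and $R\subseteq T$, let $w(j,R)$ be the total weight of the edges from $j$ to $R$. Put $w(S,R)=\sum_jw(j,R)$ and $\delta_j=w(j,T)$. Below, $j$ runs over the vertices of $S$ with $\delta_j>0$. Let $y_j$ be the unit vector along the part of \eqref{eq:gram} for $v_j$ that is supported on cut edges. The vectors $y_j$ are orthonormal.

Let $\sW$ be the span of the tensors $v_{k_1}\otimes\cdots\otimes v_{k_r}$ with distinct $k_1,\ldots,k_r\in T$. Write $\langle y|_a$ for contraction of slot $a$ with $y$. We claim that for all $\theta_j\in\sW$,
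\begin{equation}
\label{eq:claim}
\sum_{a=1}^r\Bigl\|\sum_j\langle y_j|_a\theta_j\Bigr\|^2\le(s+1)\sum_j\|\theta_j\|^2 .
\end{equation}

The basis tensors are words in the letters. For a multiset $F'$ of $r$ letters, let $N_j(F')$ be the norm of the component of $\theta_j$ on the words with content $F'$. It is zero unless $F'$ is {\it admissible}, meaning that its letters can be assigned to distinct incident vertices of $T$.

Let $F$ be an admissible multiset of $r-1$ letters. View it as a multigraph on $T$ in which loops and cut edges are half-edges. No component has more letters than vertices. A component with fewer letters than vertices is a tree without half-edges, and we call it {\it bare}. There are exactly $m-(r-1)=s+1$ bare trees. If $e$ is a cut edge and $F+e$ is admissible, then $e$ is attached to a bare tree $R$. Each vertex of $R$ must then be assigned the first letter on its path towards $e$.

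Let $e'$ be another cut edge attached to $R$. Replace the letter that each vertex of $R$ receives in $F+e$ by the letter that it receives in $F+e'$. This is a bijection from the words with content $F+e$ to those with content $F+e'$. By \eqref{eq:gram}, it multiplies the coefficients of all the tensors $v_{k_1}\otimes\cdots\otimes v_{k_r}$ by the same constant, of modulus $\sqrt{w_{e'}/w_e}$. Hence
$$N_j(F+e)=\sqrt{w_e}\,g_j(F,R),$$
where $g_j(F,R)$ does not depend on the cut edge $e$ attached to $R$.

The letter $e$ occurs once in $F+e$, so $\bigoplus_a\langle z_e|_a$ is an isometry on the words with that content. By the triangle inequality, the words with content $F$ contribute to the left side of \eqref{eq:claim} at most
\begin{align*}
\Bigl(\sum_R\sum_j\frac{w(j,R)}{\sqrt{\delta_j}}\,g_j(F,R)\Bigr)^2
&\le(s+1)\sum_Rw(S,R)\sum_j\frac{w(j,R)}{\delta_j}\,g_j(F,R)^2\\
&=(s+1)\sum_j\sum_R\sum_{e}\frac{w(j,R)}{\delta_j}\,N_j(F+e)^2 .
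\end{align*}
Here $R$ runs over the bare trees of $F$, $e$ runs over all cut edges attached to $R$, and we used Cauchy--Schwarz twice. Now sum over $F$. For fixed $F'$, different pairs $(F,e)$ with $F+e=F'$ give different components $R$ of $F'$. So the coefficient of $N_j(F')^2$ is at most $(s+1)w(j,T)/\delta_j=s+1$. This proves \eqref{eq:claim}.

Let $|J|=s$. In its $r$ remaining $T$-slots, $\Theta_J$ lies in $\sW$. For $k\in T-J$, we get $\Theta_{J+k}$ by contracting slot $k$ with the first remaining $S$-slot. Only the components of that $S$-slot along the vectors $y_j$ contribute. Apply \eqref{eq:claim} for each basis vector of the other $S$-slots. This gives $\sum_{k\in T-J}\|\Theta_{J+k}\|^2\le(s+1)\|\Theta_J\|^2$. Summing over $J$ gives $(s+1)B_{s+1}\le(s+1)B_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:young}]
Lemmas \ref{lem:exchange} and \ref{lem:monotone} give $\od_\lambda(A)\le\EE\,Z_S\,\od_\beta(A[T])$. Induction on the number of rows gives the first inequality. Lemma \ref{lem:lieb} gives the second.
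\end{proof}

\begin{theorem}
\label{thm:alt}
Theorem \ref{thm:main} holds for $H=\AAA_n$ with $n\ge4$.
\end{theorem}

\begin{proof}
We may take $\chi$ irreducible. If $\chi$ is the restriction of $\chi_\lambda$, then $\od_\chi=(\od_\lambda+\od_{\lambda'})/2\le Z$. Otherwise $\chi$ is one of the two constituents of the restriction of $\chi_\lambda$, where $\lambda=\lambda'$.

Let $n=4$. Then $\chi$ is linear of order three, and $Z-\od_\chi\ge t_2-\gamma_4-\sqrt3\,\gamma_3$. Summing $(\rho-\xi)(\xi+\rho/3)^2\ge0$ over the eigenvalues $\xi$ of $X$ gives $\tr X^3\le\frac\rho3\tr X^2+\frac49\rho^3\le\frac23\tr X^2$. So $\gamma_3\le4t_2/9$. Since $t_1^2\le\min(4,6t_2)$, Lemma \ref{lem:cycles} gives $\gamma_4\le3t_2/16$. As $3/16+4\sqrt3/9<1$, this case is done.

Let $n\ge5$. Let $h_1>\cdots>h_r$ be the diagonal hook lengths of $\lambda$, and let $W$ be the total weight of the permutations of cycle type $(h_1,\ldots,h_r)$. By Frobenius' formula \cite[Section 2.5]{jk}, $\chi-\chi_\lambda/2$ has modulus $\frac12\sqrt{h_1\cdots h_r}$ on these permutations and vanishes elsewhere.

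Let $k$ be the smallest part of $\lambda$ and let $S$ be a random $k$-set. By Theorem \ref{thm:young} and Lemma \ref{lem:lieb}, $Z-\od_\lambda\ge\EE\sum_{s\ge1}L_s\ge\frac1k\EE\sum_ssL_s$. We average as in \cite[Section 2.2]{sra}. Each point moved by $\sigma$ is mapped from $S$ to its complement with probability $k(n-k)/(n(n-1))$. Hence $\EE\sum_ssL_s$ is this probability times the left side of \eqref{eq:delta}. It therefore suffices to prove
\begin{equation}
\label{eq:gap}
\frac{\sqrt{h_1\cdots h_r}}{f^\lambda}\,W\le\frac{n-k}{n(n-1)}\Bigl(t_3+\frac{t_4}2\Bigr).
\end{equation}

Fix the longest cycle of a permutation of the given type. The choices for its other cycles are disjoint events for a random orientation. So $W\le\gamma_{h_1}\le2(n-1)t_3/h_1$ by Lemma \ref{lem:basic}. Also $k^2\le n$, so $n-k\ge\frac34(n-1)$. Thus \eqref{eq:gap} follows from
\begin{equation}
\label{eq:degree}
f^\lambda\ge\frac{8n(n-1)}{3h_1}\sqrt{h_1\cdots h_r}.
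\end{equation}

Put $h=h_1$ and $C(l)=\binom{l-1}{(l-1)/2}$, so that $C(l)\ge\sqrt l$ for odd $l$. If $r=1$, then $f^\lambda=C(h)$ and \eqref{eq:degree} holds for $h\ge9$.

Let $r\ge2$ and $h\ge7$, and let $\mu$ consist of the two outer hooks. Filling the inner hooks one after another gives $f^\lambda\ge f^\mu\prod_{i\ge3}C(h_i)$. So we need $f^\mu\ge\frac83n(n-1)\sqrt{h_2/h}$. The hook formula gives
$$f^\mu=\binom{h+h_2}{h}C(h)C(h_2)\Bigl(\frac{h-h_2}{h+h_2}\Bigr)^2.$$
If $h_2=1$, then $n=h+1$ and $f^\mu=(h-1)^2C(h)/(h+1)\ge\frac83(h+1)\sqrt h$, as needed. If $h_2\ge3$, then $n\le(h+1)^2/4$, so it is enough that $f^\mu\ge(h+1)^4/6$. By containment of diagrams, $f^\mu$ is least when $h_2=3$. It then equals $768>8^4/6$ for $h=7$. For $h\ge9$ it is at least $(h+1)^3C(h)/12\ge(h+1)^4/6$.

Five shapes remain. In three of them $k=1$ and $W=\gamma_h\le2(n/2h)^h\rho^4$ by Lemma \ref{lem:cycles}. By Lemma \ref{lem:basic}(b), the right side of \eqref{eq:gap} is then at least $\rho^4(2n-1)/(4(n-1)^3)$. This gives the following bounds for the two sides of \eqref{eq:gap}.
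$$\begin{array}{|c|c|c|c|}\hline
\lambda&f^\lambda&\mbox{left side at most}&\mbox{right side at least}\\ \hline
(3,1,1)&6&0.0233\rho^4&0.035\rho^4\\
(3,2,1)&16&0.0218\rho^4&0.022\rho^4\\
(4,1,1,1)&20&0.0021\rho^4&0.015\rho^4\\ \hline
\end{array}$$
The last two shapes are $(3,3,2)$ and $(3,3,3)$. Both have $f^\lambda=42$ and $\prod h_i=15$. The AM--GM inequality gives $\gamma_3\le\frac23(n-2)t_3$. Apply Lemma \ref{lem:cycles} to the $5$-cycles on the other $n-3$ points. We get $W\le t_3/4$ and $W\le0.73\,t_3$ respectively. So the left side of \eqref{eq:gap} is at most $0.07\,t_3$, while the right side is at least $t_3/12$.
\end{proof}

\section{Blocks and primitive groups}
\label{sec:prim}

\subsection{A block inequality}

A sum over permutations of products of nonnegative cycle weights is at most the exponential of the sum of the cycle weights. Since $\sum_{l\ge3}2^{1-l}/l<1/7$, Lemma \ref{lem:basic}(c),(d) give
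\begin{equation}
\label{eq:squares}
\sum_{\sigma\in\SSS_n}|a_\sigma|^2\le\exp(t_4+t_2/7).
\end{equation}
By \eqref{eq:lower}, the right side is at most $Z^2$. This is the case of Chollet's inequality \cite{zhang} that we shall need.

\begin{lemma}
\label{lem:blocks}
Let $A\in\sD_n$ and partition $[n]$ into blocks of equal size $k\ge2$. Define a matrix $N$ indexed by the blocks by $N_{BB}=Z_B$ and $N_{BC}=\per X[B,C]$ for $B\ne C$. Then $\per N\le Z$.
\end{lemma}

\begin{proof}
First suppose that $A[B]=I$ for every block $B$. The matrix $R_{BC}=\frac1k\sum_{i\in B,j\in C}P_{ij}$ is substochastic. The permanent of a nonnegative matrix is at most the product of its row sums. So for $B\ne C$,
$$N_{BC}^2=\per P[B,C]\,\per P[C,B]\le(R_{BC}R_{CB})^k\le(R_{BC}R_{CB})^2.$$
By \eqref{eq:converse}, we may apply \eqref{eq:squares} to the matrix $(\sqrt{N_{BC}})$. Thus $\log\per N\le\sum_{B<C}(N_{BC}^2+N_{BC}/7)$.

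We use two classical inequalities \cite{mm}: $|\per UV|^2\le\per(UU^*)\per(V^*V)$, and $\per K\le\frac1k\tr K^k$ for positive semidefinite $K$ of order $k$. They bound $N_{BC}$ by the mean of the $k$-th powers of the singular values of $X[B,C]$. These singular values are at most $1$. With sums over $i\in B$ and $j\in C$, we get $N_{BC}\le\frac1k\sum x_{ij}^2$. Since $\sum x_{ij}\le k$, Cauchy--Schwarz gives $N_{BC}^2\le\frac1k\sum x_{ij}^3$. Hence $\log\per N\le t_3/2+t_2/14\le\log Z$, by \eqref{eq:lower} and $t_3\le t_2$.

In general, regard the $v_i$ as linear forms in variables $z_e$. Let the monomials be orthogonal with $\|z^\alpha\|^2=\alpha!$, so that $Z_U=\|\prod_{i\in U}v_i\|^2$. Call $z_e$ external if $e$ joins two blocks, and internal otherwise. Write the external part of $v_i$ as $\sqrt{\epsilon_i}\,\hat v_i$ with $\|\hat v_i\|=1$, and put $E_B=\prod_{i\in B}\epsilon_i$. Let $\hat A$ be the Gram matrix of the $\hat v_i$ over the blocks with $E_B>0$. Its diagonal blocks are identity matrices. It lies in our class, by \eqref{eq:converse} with the entries $P_{ij}/\epsilon_i$ between different blocks. Its block matrix $\hat N$ satisfies $N_{BC}=\sqrt{E_BE_C}\,\hat N_{BC}$ for $B\ne C$, while $N_{BC}=0$ if $E_B=0$.

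Expand $\prod_{i\in B}v_i=\sum_\alpha z^\alpha G_{B,\alpha}$ in the internal variables of $B$. The $G_{B,\alpha}$ are homogeneous polynomials in the external variables. We have $G_{B,0}=\sqrt{E_B}\prod_{i\in B}\hat v_i$ and $\sum_{\alpha\ne0}\alpha!\|G_{B,\alpha}\|^2=Z_B-E_B$. Different blocks have different internal variables, so
$$Z=\sum_{(\alpha_B)}\Bigl(\prod_B\alpha_B!\Bigr)\Bigl\|\prod_BG_{B,\alpha_B}\Bigr\|^2 .$$
Bombieri's inequality \cite{bbem} states that $\|GG'\|\ge\|G\|\|G'\|$ for homogeneous $G,G'$. Use it to split off the factors with $\alpha_B\ne0$, and apply the first case to the others. With $U$ running over sets of blocks, we get
$$Z\ge\sum_U\prod_{B\notin U}(Z_B-E_B)\prod_{B\in U}E_B\cdot\per\hat N[U]=\per N.\qedhere$$
\end{proof}

\subsection{Primitive groups}

For $G\le\SSS_n$, put $Y(G)=\sum_{g\in G}|a_g|$. The aim of this subsection is the following result.

\begin{theorem}
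\label{thm:prim}
Let $G\le\SSS_n$ be primitive and not contain $\AAA_n$. Then $Y(G)\le Z$ for all $A\in\sD_n$.
\end{theorem}

A {\it base} of $G$ is a set of points with trivial pointwise stabilizer. Let $G$ be transitive with a base $\Lambda$ of size $b$, and put $p=n/b$. For every nonnegative matrix $(m_{ij})$,
\begin{equation}
\label{eq:holder}
\sum_{g\in G}\prod_im_{i,g(i)}\le\prod_{h\in G}\Bigl(\sum_{g\in G}\prod_{i\in h\Lambda}m_{i,g(i)}^p\Bigr)^{1/|G|}\le\prod_i\Bigl(\sum_jm_{ij}^p\Bigr)^{1/p}.
\end{equation}
The first step is H\"older's inequality, as each point lies in a fraction $1/p$ of the sets $h\Lambda$. The second holds because $g$ is determined by its restriction to $h\Lambda$. We shall also use the bound $e^z-1\ge1.54z^2$ for $z\ge0$.

Two groups need separate arguments. In the next two proofs we write $t=t_2$.

\begin{lemma}
\label{lem:pgl}
$Y(G)\le Z$ for $G=\PGL(2,5)$ acting on $6$ points.
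\end{lemma}

\begin{proof}
Let $M_k$ be the sum of $\prod_{e\in M}x_e^2$ over the matchings $M$ of size $k$, and let $L=t-t_3$. The elements of $G$ supported in a given $4$-set form a cyclic group of order $4$. Let $m_1,m_2,m_3$ be the products $x_ex_f$ over the three perfect matchings of that set. In a suitable order, the nonidentity elements have total weight $m_1^2+2m_2m_3\le m_1^2+m_2^2+m_3^2$. So
$$Y(G)-1\le M_2+M_3+R,$$
where $R$ is the total weight of the $24$, $20$ and $20$ elements of cycle types $(5,1)$, $(6)$ and $(3,3)$.

Take an element of one of these three classes, moving $s$ points, and write its weight as $y^s$. By Lemma \ref{lem:basic}(d) and AM--GM, $y\le1/2$, $y^2\le t/s$ and $y^3\le L/s$. Each class gives $120$ pairs $(g,i)$ with $g(i)\ne i$. As $G$ is $3$-transitive, each ordered triple of distinct points occurs exactly once in each class as $(g^{-1}(i),i,g(i))$. By AM--GM, the sum of $y^2$ over a class is at most $(\|X\mathbf 1\|^2-2t)/s\le(6-2t)/s$. Therefore
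$$R\le(6-2t)\min\Bigl(\frac L{25}+\frac L{36},\ \frac{t^{3/2}}{5^{5/2}}+\frac{t^2}{108}\Bigr).$$
This gives $R\le L/4$ if $t\ge1.2$, and $R\le0.112\,t$ if $t\le1.2$.

Put $r_i=\sum_jx_{ij}^2$. Then $2M_2=t^2+t_4-\sum r_i^2\le t^2/3+t_4\le t_3+t_4$. Consider the matchings of size two in \eqref{eq:lower}. They contribute at least $M_2/16$, since $\eta\ge1/4$. They also contribute at least $2M_3$, by $\eta(x)\ge0.97x$ and AM--GM within each perfect matching. Hence
$$Z-1\ge\sum_ex_e^2\eta(x_e)+M_2/32+M_3.$$
On $[0,1]$ we have $\eta(x)\ge\frac{31}{64}(x+x^2)+\frac14(1-x)$. So $Z-1\ge M_2+M_3+L/4$.

We are done unless $t\le1.2$ and $L<0.448\,t$. In that case $Z-1\ge0.97\,t_3+M_3\ge0.53\,t+M_3$. There are no four disjoint edges, so the Motzkin--Straus inequality gives $M_2\le t^2/3\le0.4\,t$. Thus $Y(G)-1\le0.512\,t+M_3\le Z-1$.
\end{proof}

\begin{lemma}
\label{lem:agl}
$Y(G)\le Z$ for $G=\AGL(3,2)$ acting on $\mathbb F_2^3$.
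\end{lemma}

\begin{proof}
Let $Y_s$ be the total weight of the elements that move $s$ points, so that $Y(G)=1+Y_4+Y_6+Y_7+Y_8$. By \eqref{eq:holder} with $b=4$ and $(m_{ij})=X$, we have $Y_8\le(t/4)^4$. The elements moving $7$ points are $7$-cycles. Since $t_1^2\le\min(16,28t)$, Lemma \ref{lem:cycles} gives $Y_7\le\min(0.04,\,0.07\,t,\,0.1225\,t^2)$.

For each of the seven directions $d$, consider the four numbers $x_e^2$ with $e$ parallel to $d$. Let $\sigma_d$ be their sum and $\kappa_d$ their second elementary symmetric function. Then $\kappa_d\le\frac38\sigma_d^2$. The elements moving $4$ points are the products of two parallel transpositions, so $Y_4=\sum_d\kappa_d$. We may assume $t>0$. Let $y$ be the largest ratio $\kappa_d/\sigma_d$. Lemma \ref{lem:lieb} gives $Z\ge1+\sigma_d+\kappa_d$, and so
\begin{equation}
\label{eq:y}
Y_4\le ty,\qquad Z-1\ge\tfrac83\,y(1+y).
\end{equation}

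An element moving $6$ points preserves each of two parallel planes. Fix such a pair, with directions $1,2,3$. Write $\sigma_d=s_d+s_d'$ according to the two planes, and put $Q=(\prod_{d\le3}s_ds_d')^{1/2}\le\sigma_1\sigma_2\sigma_3/8$. The elements are of two kinds.

The first kind is a transposition of direction $d$ in one plane times a $4$-cycle with diagonals of direction $d$ in the other. The two such $4$-cycles with $d=1$ in the second plane have total weight at most $s_2's_3'/2$. So this kind has total weight at most
$$\tfrac12(\sigma_1\sigma_2\sigma_3-s_1s_2s_3-s_1's_2's_3')\le\tfrac12\sigma_1\sigma_2\sigma_3-Q.$$
The second kind consists of a $3$-cycle in each plane, the two having the same linear part. Its total weight is $2\tau\tau'$, where $\tau$ and $\tau'$ are the sums of the edge products of the four triangles in each plane. By Cauchy--Schwarz, $\tau^2\le2s_1s_2s_3$ and likewise for $\tau'$. So $2\tau\tau'\le4Q$.

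Hence $Y_6\le\frac78\sum\sigma_1\sigma_2\sigma_3$, summed over the lines of the Fano plane. This cubic form is at most $t^3/27$. Indeed, let $z$ be the largest coordinate at a maximum on the unit simplex. Three times the maximum equals the partial derivative in that coordinate, which is at most $\min(z(1-z)/2,(1-z)^2/4)\le1/9$. So $Y_6\le7t^3/216$.

Put $y_0=3t^2/32$. Our bounds give
$$Y(G)-1\le t(y-y_0)+Y_7+K,\qquad K=0.127\,t^3+0.004\,t^4.$$

Suppose $y\ge y_0$. The function $\frac83y(1+y)-ty$ increases for $y\ge y_0$. So \eqref{eq:y} gives
$$Z-1-t(y-y_0)-K\ge t^2(0.25-0.127\,t+0.0194\,t^2).$$
The right side is at least $0.14\,t^2$ for $t\le1$ and at least $0.04$ for $t\ge1$. So it is at least $Y_7$.

Suppose $y\le y_0$. Since $t_3\ge t^2/4$, \eqref{eq:lower} gives $Z\ge e^z$ with $z=t/5+9t^2/80$. For $t\le2.2$, the Taylor series in $t$ gives
$$e^z-1-K\ge t\,(0.2+0.1325\,t-0.1032\,t^2+0.0046\,t^3+0.0014\,t^4)\ge0.07\,t,$$
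as the bracket is concave on $[0,2.2]$ and exceeds $0.07$ at both ends. For $t\ge2.2$,
$$e^z-1-K\ge1.54z^2-K\ge t^2(0.0616-0.0577\,t+0.01549\,t^2)\ge0.04 .$$
In both ranges $Z-1\ge K+Y_7$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
Suppose that $G$ has a base of size at most $n/3$. Then \eqref{eq:holder} gives $\log Y(G)\le\frac23\sum_e\log(1+x_e^3)$. On $[0,1]$ we have $\frac23\log(1+x^3)\le x^2/5+9x^3/20$. To see this, bound the logarithm by $x^3$ if $x\le12/13$, and by $\log2$ otherwise. So $Y(G)\le Z$ by \eqref{eq:lower}.

Moscatiello and Roney-Dougal \cite{mrd} proved that a primitive group of degree $n$ has a base of size at most $\lceil\log_2n\rceil+1$, with two kinds of exception. One is the Mathieu group $M_{24}$, which has a base of size $7$. The others satisfy $\AAA_m^r\trianglelefteq G\le\SSS_m\wr\SSS_r$, acting on $r$-tuples of $k$-subsets of $[m]$. For these, at most $m-1$ constant tuples and $r-1$ further tuples form a base. We have $m+r-2\le n/3$ when $n\ge13$ and $G\not\ge\AAA_n$.

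Together with Sims' list \cite{sims} of the primitive groups of degree at most $20$, this leaves only subgroups of the following groups:
$$\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
n&5&6&7&8&9&10&11&12\\ \hline
&\AGL(1,5)&\PGL(2,5)&\PSL(3,2)&\AGL(3,2)&\PGaL(2,8)&\PGaL(2,9)&M_{11}&M_{12}\\
&&&&\PGL(2,7)&&&&\\ \hline
\end{array}$$
The groups of degree $5$, $7$ and $11$ are point stabilizers in $\PGL(2,5)$, $\AGL(3,2)$ and $M_{12}$. They are covered by passing to $A\oplus(1)$. After Lemmas \ref{lem:pgl} and \ref{lem:agl}, four groups remain.

For each of these, let $b$ be its base size, let $p=n/b\in[9/4,8/3]$, and let $\mu$ be the least number of points moved by a nonidentity element. Put $a=2t_2/n$, $c=2t_3/n$ and $q=a^{1/3}c^{2/3}$. Then $a^2\le c\le a\le1$. By H\"older's inequality, $\theta:=2t_p/n\le a^{3-p}c^{p-2}$. We may assume $\theta>0$. Apply \eqref{eq:holder} to $I+\ell X$, where $\ell^p\theta=2$. As $\ell\ge1$, we get $\ell^\mu(Y(G)-1)\le3^b$, that is,
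$$Y(G)-1\le3^b2^{-\mu/p}\,\theta^{\mu/p}.$$
By \eqref{eq:lower} and weighted AM--GM, $\log Z\ge\frac n2(\frac a5+\frac{9c}{20})\ge0.649\,nq/2$. So $Z-1\ge0.162\,n^2q^2$.
$$\begin{array}{|c|c|c|c|c|c|}\hline
G&n&b&\mu&3^b2^{-\mu/p}\mbox{ at most}&0.162\,n^2\mbox{ at least}\\ \hline
\PGL(2,7)&8&3&6&5.7&10.3\\
\PGaL(2,8)&9&4&6&12.8&13.1\\
\PGaL(2,9)&10&4&6&15.4&16.2\\
M_{12}&12&5&8&24.2&23.3\\ \hline
\end{array}$$
When $\mu=6$, we have $\theta^{3/p}\le a^{3/p-1}c^{2-3/p}\le q$, so the table gives $Y(G)\le Z$. For $M_{12}$ we have $\theta^{\mu/p}\le a^2c^{4/3}\le aq^2$, which settles the case $a\le0.96$. If $a>0.96$, then $\log Z\ge3.6$, and so $Z>25.2\ge Y(G)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first record a lemma for orbits of size four. Let $V$ be the Klein four-group in $\SSS_4$. For $A\in\sD_4$ and $g\in\SSS_4/V\cong\SSS_3$, let $\alpha(g)$ be the sum of $a_\sigma$ over the coset $g$. Let $c,\tau\in\SSS_3$ have orders $3$ and $2$, and let $\zeta=e^{2\pi i/3}$. For $s\in\mathbb F_3$ and $\varepsilon\in\{0,1\}$, put $\hat\alpha(s,\varepsilon)=\sum_{j\in\mathbb F_3}\zeta^{sj}\alpha(c^j\tau^\varepsilon)$.

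\begin{lemma}
\label{lem:four}
We have $|\hat\alpha(s,\varepsilon)|\le Z$ for all $s$ and $\varepsilon$. Moreover,
$$\sum_\varepsilon|\hat\alpha(0,\varepsilon)|=Z,\qquad \frac12\sum_{s\ne0}\sum_\varepsilon|\hat\alpha(s,\varepsilon)|^2\le Z^2.$$
\end{lemma}

\begin{proof}
The numbers $\hat\alpha(0,\varepsilon)=(Z\pm\det A)/2$ are nonnegative. Put $\hat\alpha(\pm1,0)=d\pm z$ and $o=\hat\alpha(1,1)=\overline{\hat\alpha(-1,1)}$. These are the entries of the image of $\sum a_\sigma\sigma$ in the two-dimensional representation. That matrix is positive semidefinite, so $z^2+|o|^2\le d^2$.

Let $D=Z-d$. By Theorem \ref{thm:alt}, $|z|\le D$. The number $\alpha(1)+\alpha(c^j\tau)$ equals $L_0+L_2$ for a partition into two pairs, so it is at most $Z$ by Lemma \ref{lem:lieb}. This inequality rearranges to $\mathrm{Re}(\zeta^{-j}o)\le D$. As it holds for all $j$, we get $|o|\le2D$. Thus
$$d^2+z^2+|o|^2\le\min(2d^2,\ d^2+5D^2)\le Z^2,$$
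where we use the first entry if $d\le2Z/3$ and the second otherwise. Finally $0\le d\pm z\le Z$ and $|o|\le d\le Z$.
\end{proof}

Suppose that Theorem \ref{thm:main} is false. Among the counterexamples of all orders, choose $(H,\chi,A)$ with $|H|$ least and with $\chi$ irreducible. By Lemma \ref{lem:lieb}, $H\ne1$ and we may assume that $H$ has no fixed points.

The character $\chi$ is not induced from a proper subgroup. Otherwise $\od_\chi$ would be an average of normalized matrix functions of conjugates of that subgroup.

Let $\varphi=\chi/\chi(1)$, extended by zero to $\SSS_n$. Both $\varphi$ and $\sigma\mapsto a_\sigma$ are positive definite functions. So $\varphi$ is a positive functional on the group algebra, and $\sum_{g\in G}a_gg$ is a positive element for every subgroup $G$.

\begin{lemma}
\label{lem:primitive}
$H$ acts primitively on each of its orbits.
\end{lemma}

\begin{proof}
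Suppose that an orbit $\Omega$ has a system of at least two blocks of size $k\ge2$. Let $g\in H$ and let $U$ be the union of the blocks moved by $g$. Let $K$ be the subgroup of $H$ that fixes $U$ pointwise and fixes every block setwise. The coset $gK$ consists of the elements that permute the blocks as $g$ does and agree with $g$ on $U$. Also $g$ normalizes $K$, and $K\ne H$.

The function $\psi(h)=\varphi(h)\prod_{i\notin U}a_{i,h(i)}$ is positive definite on $\langle K,g\rangle$. Its sums over the cosets of the normal subgroup $K$ form a positive definite function on the quotient. Hence $|\sum_{h\in gK}\psi(h)|\le\sum_{h\in K}\psi(h)$.

The last sum is a normalized matrix function of $K$. It is evaluated at the direct sum of $A[[n]-\Omega]$ and the matrices $A[B]$ with $g(B)=B$. By minimality, it is at most $Z_{[n]-\Omega}\prod_{g(B)=B}Z_B$. Multiply by $\prod_{i\in U}x_{i,g(i)}$. Then sum over all permutations of the blocks and all bijections from the moved blocks to their images. Lemmas \ref{lem:blocks} and \ref{lem:lieb} give
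$$\od_\chi(A)\le Z_{[n]-\Omega}\per N\le Z_{[n]-\Omega}Z_\Omega\le Z,$$
a contradiction.
\end{proof}

\begin{lemma}
\label{lem:peel}
Let $\Omega$ be a nonempty union of orbits, and let $G$ be the group induced by $H$ on $\Omega$. Then
\begin{enumerate}
\item[(a)] $Y(G)>Z_\Omega$, where $Y(G)$ is computed from $A[\Omega]$;
\item[(b)] $|\Omega|\ge4$;
\item[(c)] $\varphi$ is not invariant under conjugation by $\AAA_\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the sum of $a_gg$ over any subgroup of $\SSS_\Omega$ containing $G$. Let $E'$ be the same sum over $\SSS_{[n]-\Omega}$. These are commuting positive elements, so
$$\od_\chi(A)=\varphi(EE')\le\|E\|\,\varphi(E')\le\|E\|\,Z_{[n]-\Omega}.$$
Here $\|E\|$ is the operator norm in the regular representation. The last step is minimality, applied to $H\cap\SSS_{[n]-\Omega}$. By Lemma \ref{lem:lieb}, $\|E\|>Z_\Omega$.

Taking the subgroup to be $G$ gives (a). For $|\Omega|\le3$, Bapat and Sunder \cite{bs} proved that the largest eigenvalue of $\sum_{g\in\SSS_\Omega}a_gg$ is $Z_\Omega$. This gives (b).

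For (c), take the subgroup to be $\SSS_\Omega$. If $\varphi$ is invariant, we may replace $E$ by the average of its $\AAA_\Omega$-conjugates. Every irreducible representation of $\SSS_\Omega$ restricts to $\AAA_\Omega$ without multiplicity. When it splits, the odd permutations exchange the two halves. So each eigenvalue of the average is a normalized matrix function of $A[\Omega]$ for $\SSS_\Omega$ or $\AAA_\Omega$. By Theorems \ref{thm:young} and \ref{thm:alt}, the average has norm at most $Z_\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega_1,\ldots,\Omega_m$ be the orbits of $H$. Let $G_i$ be the group induced on $\Omega_i$ and let $K_i$ be the kernel of $H\to G_i$. By Lemma \ref{lem:primitive}, Lemma \ref{lem:peel}(a),(b) and Theorem \ref{thm:prim}, we have $|\Omega_i|\ge4$ and $G_i\ge\AAA_{\Omega_i}$ for all $i$.

\medskip\noindent{\bf Step 1: all orbits have size four.}
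Suppose $|\Omega_1|\ge5$. If every $K_i$ with $i>1$ acts nontrivially on $\Omega_1$, then each of them induces at least $\AAA_{\Omega_1}$ there. So does their iterated commutator subgroup, which fixes all the other orbits pointwise. Then $\AAA_{\Omega_1}\le H$, as is also the case when $m=1$. This contradicts Lemma \ref{lem:peel}(c).

Hence $K_i\le K_1$ for some $i>1$. As $G_i$ has no proper nonsolvable quotient, $K_i=K_1$. So an element of the group $G$ induced on $\Omega_1\cup\Omega_i$ is determined by its restriction to either orbit. Cauchy--Schwarz, \eqref{eq:squares} and \eqref{eq:lower} give $Y(G)\le Z_{\Omega_1}Z_{\Omega_i}$. This contradicts Lemma \ref{lem:peel}(a).

\medskip\noindent{\bf Step 2: reduction to a subgroup of $\SSS_3^m$.}
Let $V_i\le G_i$ be the Klein four-group. It is an irreducible $H$-module under conjugation. Suppose that two of these modules have the same kernel. Every automorphism of $\SSS_3$ or $\AAA_3$ is induced by conjugation in $\SSS_3$. So we can identify both orbits with $\mathbb F_2^2$ in such a way that each element of $H$ acts on them by affine maps with the same linear part. Then $H$ induces a subgroup of $\AGL(3,2)$ on their union. This contradicts Lemmas \ref{lem:agl} and \ref{lem:peel}(a).

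So the $V_i$ are pairwise nonisomorphic, and the submodule $H\cap\prod V_i$ is a product of some of them. The quotient of $H$ by this submodule embeds in $\SSS_3^m$ and is supersolvable. It therefore cannot map onto any $G_i$. Hence $\prod V_i\le H$.

Since $\chi$ is not induced, Clifford's theorem shows that its restriction to $\prod V_i$ is a multiple of an $H$-invariant linear character. That character is trivial. Thus $\chi$ is a character of $\overline H=H/\prod V_i\le\SSS_3^m$. Supersolvable groups are monomial, so $\chi$ is linear.

If $G_i=\AAA_{\Omega_i}$, then conjugation by $\AAA_{\Omega_i}$ changes the elements of $H$ only by elements of $V_i$. It therefore fixes $\varphi$, contrary to Lemma \ref{lem:peel}(c). So $\overline H$ projects onto each factor $\SSS_3$.

\medskip\noindent{\bf Step 3: the final estimate.}
Write $\overline H=C\rtimes E$, where $C\le\mathbb F_3^m$ is the Sylow $3$-subgroup and $E$ is a Sylow $2$-subgroup. Let $\tau_i$ generate the image of $E$ in the $i$-th factor, and use it to define $\alpha_i$ and $\hat\alpha_i$ from $A[\Omega_i]$. Put two indices in the same class if $E$ acts on the two coordinates of $\mathbb F_3^m$ by the same sign character.

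Decomposing into eigenspaces of $E$ gives $C=\bigoplus_IC_I$ over the classes $I$. Here $C_I\le\mathbb F_3^I$ projects onto every coordinate. Each $C_I$ is inverted by some element of $E$, so $\chi$ is trivial on $C$. An element of $E$ is determined by its signs on the classes. Hence
$$\od_\chi(A)\le\prod_I\bigl(|F_I(0)|+|F_I(1)|\bigr),$$
where, by Poisson summation,
$$F_I(\varepsilon)=\sum_{j\in C_I}\prod_{i\in I}\alpha_i(c^{j_i}\tau_i^\varepsilon)=\frac1{|C_I^\perp|}\sum_{s\in C_I^\perp}\prod_{i\in I}\hat\alpha_i(s_i,\varepsilon).$$
We claim that for every $s\in C_I^\perp$,
$$\frac12\sum_\varepsilon\Bigl(\prod_{i\in I}|\hat\alpha_i(s_i,\varepsilon)|+\prod_{i\in I}|\hat\alpha_i(-s_i,\varepsilon)|\Bigr)\le\prod_{i\in I}Z_{\Omega_i}.$$
For $s=0$ this follows from the equality in Lemma \ref{lem:four}. A nonzero $s$ has at least two nonzero coordinates, because $C_I$ projects onto every coordinate. Bound all the other factors by $Z_{\Omega_i}$. Then apply Cauchy--Schwarz and the last inequality of Lemma \ref{lem:four} to these two coordinates. This proves the claim.

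Averaging over $s$ gives $|F_I(0)|+|F_I(1)|\le\prod_{i\in I}Z_{\Omega_i}$. So $\od_\chi(A)\le\prod_iZ_{\Omega_i}\le Z$. This contradiction proves the theorem.
\end{proof}

\section{Marcus's conjecture and Laplacian polynomials}
\label{sec:cor}

The trivial character of $\SSS_k\wr\SSS_m$ gives Marcus's inequality for every block size and every number of blocks.

\begin{corollary}
Let $A\in\sD_{mk}$ be partitioned into $k\times k$ blocks $A_{ij}$. Then
$$\per\bigl((\per A_{ij})_{i,j=1}^m\bigr)\le\per A.$$
\end{corollary}

For a character $\chi$ of $H\le\SSS_n$, write
$$\od_\chi(xI-A)=\sum_{r=0}^n(-1)^rc_{\chi,r}(A)\,x^{n-r},\qquad \per(xI-A)=\sum_{r=0}^n(-1)^rc_r(A)\,x^{n-r}.$$
For a graph $\Gamma$ with degree matrix $D$ and adjacency matrix $M$, the $q$-Laplacian is $\mathcal L_\Gamma^q=I+q^2(D-I)-qM$. The coefficients studied in \cite{ns} are $f^\lambda c_{\chi_\lambda,r}(\mathcal L_\Gamma^q)$ with $\Gamma$ a tree.

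\begin{corollary}
Let $\chi$ be a character of a subgroup of $\SSS_n$ and let $A\in\sD_n$. Then
$$0\le c_{\chi,r}(A)\le c_r(A)\qquad\mbox{for }0\le r\le n.$$
In particular, this holds for the Laplacian of every graph $\Gamma$. It also holds for $\mathcal L_\Gamma^q$ whenever $q$ is real and $\mathcal L_\Gamma^{|q|}$ is positive semidefinite.
\end{corollary}

\begin{proof}
For an $r$-subset $B$ of $[n]$, let $A_B$ agree with $A$ on $B\times B$ and with the identity matrix elsewhere. Then $A_B\in\sD_n$ and $c_{\chi,r}(A)=\sum_B\od_\chi(A_B)$. Each term is nonnegative, and it is at most $\per A_B$ by Theorem \ref{thm:main}. The last assertion holds because $\mathcal L_\Gamma^{|q|}$ is the comparison matrix of $\mathcal L_\Gamma^q$.
\end{proof}

\end{document}
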